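\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\der}{\stackrel{*}{\Rightarrow}}
\newcommand{\Climb}{\textsc{Climb}}

\title{A short construction of $LR(k)$-parsers\\ of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blum showed that every $LR(k)$-grammar $G$ has a one pass parser of size
$O(|G|+\#LA\,|N|k^2)$ which works in space $O(|G|n)$ and time
$O(ld(input)+k|G|n)$. Here $N$ is the set of variables, $\#LA$ the number of
relevant lookaheads, $n$ the length of the input and $ld(input)$ the length of
its derivation. We give a short proof of this theorem, which also removes the
factor $\#LA$. Our parser needs neither $LR(k)$-items nor $FIRST_k$-sets. It
finds any way to continue the parse through the next $2k$ symbols and keeps the
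steps for the first $k$ of them. By unambiguity, the search for this continuation
explores a tree. Its cost is charged to stack symbols which are about to be
removed. The same construction serves for all $k$.
\end{abstract}

\section{Introduction}

The $LR(k)$-grammars of Knuth \cite{Kn} can be parsed in linear time by a
deterministic pushdown transducer. Ukkonen \cite{Uk} proved that such a
transducer may need exponential size, even for $k=0$. Leo's variant \cite{Leo} of
Earley's algorithm \cite{Ea} avoids large tables and runs in linear time on each
fixed $LR(k)$-grammar. If the grammar is not regarded as fixed, a sharper question
remains: can a small parser keep the time per input symbol linear in both $|G|$
and $k$?

Blum \cite{Bl} answered this question with an \emph{extended parser}, which may
manipulate a linked structure of size $O(|G|n)$. It makes one pass over the
input and takes time $O(ld(input)+k|G|n)$. He simulates all potential leftmost
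derivations in a graph and selects each step by searching this cyclic graph
backwards, carrying sets of prefixes of the lookahead. There are three
implementations \cite[Theorems 2--4]{Bl}. Their sizes are $O(|G|+|N||\Sigma|)$
for $k=1$, $O(|G|+\#LA\,|N|2^kk\log k)$ with tables, and
$O(|G|+\min\{\#LA\,|N|k^2,\ |\Sigma|^k|N|k\})$ with tries.

We obtain all three bounds from a single construction. The $LR(k)$-condition is
used in one lemma only: the grammar is unambiguous, and all continuations of a
parse through $2k$ symbols agree on the first $k$. So the parser never has to
compare competing steps. It suffices to find one continuation, and a depth-first
search does this.

The idea of examining the lookahead at parsing time, by a search down the stack,
is taken from \cite{Bl}, although no result of that paper is used. Lemmas 1 and 2
are classical \cite{Kn,AhUl}, and we include their proofs. Earley's quadratic
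bound for unambiguous grammars \cite{Ea} rests on the observation that no item is
derived twice, and so does our Lemma~3. Items with two dots come from
bidirectional parsing \cite{SaSt}, and repeated depth-first search with a growing
bound is iterative deepening \cite{Ko}.

\section{Basic Notations}

Let $G=(V,\Sigma,P,S)$ be a reduced context-free grammar with variables
$N=V\setminus\Sigma$ and size $|G|=\sum_{A\to\alpha\in P}|A\alpha|$. Derivations
are rightmost. For $w\in\Sigma^*$, we write $FIRST_k(w)$ for the first $k$
symbols of $w$, or for $w$ itself if it is shorter. The grammar is $LR(k)$ if
$$S\der\alpha Aw\Rightarrow\alpha\beta w,\qquad
S\der\gamma Bx\Rightarrow\alpha\beta y,\qquad FIRST_k(w)=FIRST_k(y)$$
together imply $\alpha=\gamma$, $A=B$ and $x=y$. As usual,
$S\stackrel{+}{\Rightarrow}S$ is excluded, since otherwise no derivation would be
unique. We fix such a grammar. An $LR(0)$-grammar is $LR(1)$, so we assume
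$k\ge1$.

We add the production $S'\to{\vdash}S{\dashv}$ with three new symbols. A
\emph{sentence} is a string ${\vdash}x{\dashv}$ with $x\in L(G)$. The input
$a_1\ldots a_n$, $n\ge 1$, is extended by $a_0={\vdash}$ and $a_{n+1}={\dashv}$.

A \emph{tree} is a derivation tree with a terminal yield and any symbol at its
root. A single terminal is also a tree. A \emph{forest} is a sequence of trees. A
node is \emph{solid} if the yield of its subtree is not empty. A variable $A$ is
\emph{nullable} if $A\der\varepsilon$.

Time and space are measured on a random access machine, with a symbol, a position
or a pointer stored in one word. The \emph{size} of a parser is the space of its
tables, which does not depend on the input. All other storage is \emph{working
space}.

\smallskip
Sections 3 and 4 recall two classical facts. Section 5 describes the search
procedure. Section 6 builds the parser from it, and Section 7 bounds its time and
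space.

\section{The Shift-Reduce Parser}

The \emph{run} of a sentence is the postorder traversal of its tree, up to the
leaf $\dashv$. Visiting a terminal is a \emph{shift}. Finishing an inner node is
a \emph{reduction}, and it prints the production used at that node. The
\emph{stack} consists of the roots of the maximal finished subtrees. Apart from
the markers, the stack followed by the unshifted input is a right sentential
form, and each reduction undoes the last step of its derivation. So a run prints
the rightmost derivation backwards, which is the task of the parser.

\begin{lem}
\begin{enumerate}
\item[a)] $G$ is unambiguous.
\item[b)] If two sentences begin with $a_0\ldots a_{r+k}$, where $r+k\le n$, then
their runs agree up to and including the shift of $a_r$.
\end{enumerate}
\end{lem}
\textbf{Proof:}
a) By the $LR(k)$-condition with $y=w$, the last step of a derivation is
determined by its result. Hence two derivations of the same word coincide, read
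backwards, until one of them arrives at $S$. The other one ends there too, since
$S\stackrel{+}{\Rightarrow}S$ is excluded.

b) Suppose that the runs agree so far and that $a_r$ is not yet shifted. The
stacks are equal, and the unshifted parts $w$ and $y$ are nonempty and have the
same first $k$ symbols. If one run now reduces by $A\to\beta$, the
$LR(k)$-condition shows that the other run makes the same reduction. If neither
run reduces, both shift the same symbol. \QED

Since $G$ is reduced, part a) has the following consequence.
\begin{itemize}
\item[(U)] If $\beta$ is a symbol or a substring of the right side of a
production, then at most one forest has the roots $\beta$ and a given yield.
\end{itemize}
Indeed, two such forests would extend to two trees for one sentence. In
particular, a tree has no proper subtree with the same root symbol and the same
yield as itself.

\section{The Finite Automaton $M$}

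An \emph{item} $[A\to\alpha\cdot\beta]$ is a production with a dot in its right
side. The states of the nondeterministic automaton $M$ are the items and the
variables. It starts in $[S'\to\cdot\,{\vdash}S{\dashv}]$ and has the transitions
$$[A\to\alpha\cdot Z\beta]\stackrel{Z}{\longrightarrow}[A\to\alpha Z\cdot\beta],
\qquad
[A\to\alpha\cdot B\beta]\stackrel{\varepsilon}{\longrightarrow}B,
\qquad
B\stackrel{\varepsilon}{\longrightarrow}[B\to\cdot\,\delta],$$
where $Z$ is any symbol and $B$ is a variable. The size of $M$ is $O(|G|)$.

\begin{lem}
\begin{enumerate}
\item[a)] Directly after any shift of a run, $M$ can read the stack.
\item[b)] If $M$ can read the roots of a forest $F$, then some sentence has a run
which begins with the postorder traversal of $F$.
\end{enumerate}
\end{lem}
\textbf{Proof:}
A computation of $M$ walks down a branch of a partial derivation tree, starting
at $S'$, and reads the symbols which hang off this branch on the left. After a
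shift, the stack consists of these symbols for the branch to the shifted leaf,
followed by that leaf. This proves a). For b), attach the trees of $F$ to the
symbols read, and expand all other open variables arbitrarily. This is possible
since $G$ is reduced. \QED

\section{The Search Procedure}

Suppose that some run has just shifted $a_p$. Let $w_1\ldots w_h$ be the solid
symbols on its stack, so that $w_1={\vdash}$ and $w_h=a_p$. Put
$$q=\min\{p+2k,\ n+1\},\qquad b=q-p,\qquad m=h+b,$$
and append the \emph{window} $w_{h+1}\ldots w_m=a_{p+1}\ldots a_q$. Every $w_i$
stands for a nonempty piece of the input. For \emph{positions}
$0\le i\le j\le m$, let $y(i,j)$ be the concatenation of the pieces of
$w_{i+1},\ldots,w_j$. A triple $(Z,i,j)$ is an \emph{arc} from $i$ to $j$ if
\begin{itemize}
\item $i=j$ and $Z$ is nullable (a \emph{loop}), or
\item $j=i+1\le h$ and $Z=w_j$ (a \emph{stack arc}), or
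\item $h\le i<j$ and $Z\der w_{i+1}\ldots w_j$ (a \emph{window arc}).
\end{itemize}
By (U), exactly one tree with root $Z$ and yield $y(i,j)$ belongs to each arc. A
\emph{chain} is a possibly empty sequence of consecutive arcs. It \emph{spells}
the string of their symbols.

The procedure $\Climb(f,c)$ grows trees upwards from the terminal $w_c$, without
going to the left of position $f$. We use it in two cases: $0\le f<c=h$, and
$h\le f=c-1<m$. It searches a graph whose nodes are triples $(Y,i,j)$ and
$([A\to\alpha\cdot\beta\cdot\gamma],i,j)$ with $f\le i<c\le j\le m$. Such a node
records that $Y$, respectively $\beta$, derives $y(i,j)$. The start node is
$(w_c,c-1,c)$, and there are four kinds of edges:
\begin{enumerate}
\item[(1)] from $(Y,i,j)$ to $([A\to\alpha\cdot Y\cdot\gamma],i,j)$, if $\alpha$
is spelled by a chain from some $i'\ge f$ to $i$;
\item[(2)] from $([A\to\alpha\cdot\beta\cdot Z\gamma],i,j)$ to
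$([A\to\alpha\cdot\beta Z\cdot\gamma],i,j')$, for each arc $(Z,j,j')$;
\item[(3)] from $([A\to\alpha Z\cdot\beta\,\cdot],i,j)$ to
$([A\to\alpha\cdot Z\beta\,\cdot],i',j)$, for each arc $(Z,i',i)$ with $i'\ge f$;
\item[(4)] from $([A\to\cdot\,\beta\,\cdot],i,j)$ to $(A,i,j)$.
\end{enumerate}
The search is depth-first and stores only its current path. It does not mark
visited nodes.

In a tree over $y(i,j)$, we call the branch from the root to the leaf $w_c$ the
\emph{spine}. Edge (1) moves one step up the spine, edges (2) attach the right
siblings, edges (3) then attach the left siblings, and edge (4) finishes the
parent. The condition in (1) holds whenever the left siblings can be attached.
Therefore:
\begin{itemize}
\item[(T)] The paths from the start node to $(Y,i,j)$ describe exactly those
trees with root $Y$ over $y(i,j)$ in which every subtree hanging off the spine
belongs to an arc.
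\end{itemize}

\begin{lem}
Given lists of the arcs which leave the positions $\ge c$, the procedure
$\Climb(f,c)$ takes time $O(|G|\,b\,(c-f))$ and space $O(|G|m)$.
\end{lem}
\textbf{Proof:}
A path to a node describes a forest with yield $y(i,j)$ and with the root $Y$ or
the roots $\beta$. The path can be read off from this forest by following the
spine upwards from $w_c$. By (U), no node is reached by two paths. So the search
explores a tree.

We count its nodes. There are $O(b(c-f))$ pairs $(i,j)$. For each pair, there are
$O(|G|)$ nodes of the forms $(Y,i,j)$ and $([A\to\alpha\cdot\beta\,\cdot],i,j)$.
Consider any other node $v=([A\to\alpha\cdot\beta\cdot\gamma],i,j)$, so
$\gamma\ne\varepsilon$. No edge (3) has been used since the last edge (1). Hence
the first tree of $\beta$ contains the leaf $w_c$, and $\alpha$ is spelled by a
chain from some $i'\ge f$ to $i$. Fix one such $i'$. By (U), the triple
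$([A\to\alpha\beta\cdot\gamma],i',j)$ determines the forest for $\alpha\beta$.
The tree containing $w_c$ in this forest then determines the left dot and the
position $i$. So the triple determines $v$, and there are $O(|G|\,b\,(c-f))$
nodes in total.

An arc which starts at a position $\ge f$ and ends at $i<c$ is a loop or a stack
arc. The condition in (1) can therefore be tabulated beforehand, for all items
and all $f\le i<c$. In the order of increasing $i$ and $|\alpha|$, each entry
takes constant time. At a node $(Y,i,j)$ we scan the occurrences of $Y$ in the
grammar, which costs $O(|G|)$ per pair $(i,j)$. Every edge (2), (3) or (4) is
found in constant time and leads to a new node. This proves the time bound.

Along a path, the interval $(i,j)$ can only grow, so it takes at most $m$ values.
For each value, a variable $A$ is finished at most once. Finishing $A$ by the
production $A\to\delta$ takes $|A\delta|$ edges. Hence every path has length
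$O(|G|m)$. \QED

\section{The Construction of the Extended Parser}

For $i<h$, let $L_i$ be the set of states which $M$ can reach from its start
state by reading a string spelled by a chain from $0$ to $i$. For $j\ge h$, let
$R_j$ be the set of states from which $M$ can read a string spelled by a chain
from $j$ to $m$. A node $(Y,i,j)$ \emph{fits} if $M$ has a transition on $Y$ from
a state in $L_i$ to a state in $R_j$.

Suppose that $\Climb(f,h)$ reaches a fitting node $(Y,i,j)$. The chain from $0$
to $i$, the tree found for $Y$ and the chain from $j$ to $m$ then form a forest.
Its yield is $a_0\ldots a_q$, and $M$ can read its roots. We call such a forest a
\emph{witness}.

The parser stores only the solid symbols of the stack. It starts with $p=0$ and
the stack $\vdash$, and repeats the following phase.

\medskip\noindent
\textbf{Algorithm} \textsc{Phase}
\begin{enumerate}
\item Read the input up to $a_q$. For $c=m,m-1,\ldots,h+1$, run $\Climb(c-1,c)$
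and store the nodes $(A,c-1,j)$ which it reaches.
\item Compute the sets $R_m,\ldots,R_h$ and those sets $L_i$ which are not yet
known.
\item For $d=1,2,4,\ldots$, run $\Climb(f,h)$ with $f=\max\{0,h-d\}$, and stop at
the first fitting node. If there is none for $f=0$, reject.
\item Execute the shifts and reductions which follow the leaf $a_p$ in the
postorder traversal of the witness. If $q=n+1$, execute all of them and accept.
Otherwise, stop after the shift of $a_{p+k}$ and put $p:=p+k$.
\end{enumerate}

Step 1 finds exactly the window arcs of the variables. This follows from (T) by
downward induction on $c$: in a tree over $w_c\ldots w_j$, every subtree hanging
off the spine belongs to a loop or to a window arc leaving a position $\ge c$.

Between the phases, the parser maintains the following invariant, which is
trivial at the start.
\begin{itemize}
\item[(I)] Some sentence begins with the symbols read so far. For every such
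sentence, the steps executed so far form its run up to and including the shift of
$a_p$.
\end{itemize}

\begin{lem}
Assume that {\rm (I)} holds at the beginning of a phase.
\begin{enumerate}
\item[a)] If Step 3 succeeds and $q\le n$, then {\rm (I)} holds after the phase.
If Step 3 succeeds and $q=n+1$, then the input is a sentence and the phase
completes its run.
\item[b)] Let $z$ be a sentence which begins with $a_0\ldots a_q$, and let its
run have $h'$ solid symbols on the stack directly after the shift of $a_q$. Then
Step 3 succeeds, with a final value $d\le2(h-h'+b+1)$.
\end{enumerate}
\end{lem}
\textbf{Proof:}
a) By Lemma 2b), the traversal of the witness is the beginning of the run of a
sentence $z$ with the prefix $a_0\ldots a_q$. By (I), the steps executed so far
form the run of $z$ up to the shift of $a_p$. So Step 4 continues this run. If
$q=n+1$, then $z$ is the input. Otherwise $q=p+2k$, and by Lemma~1b) all
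sentences with this prefix have the same run up to the shift of $a_{p+k}$.

b) Write the stack of $z$ after the shift of $a_q$ as $\xi Y\eta$, where the tree
of $Y$ contains the leaf $a_p$. Directly after the shift of $a_p$, the stack
consisted of $\xi$, the roots hanging off the spine of $Y$ on the left, and
$a_p$. By (I), the solid ones among these symbols are $w_1\ldots w_h$. Hence
$\xi$ is spelled by a chain from $0$ to some $i<h$, and the subtrees to the left
of the spine belong to stack arcs or loops. The subtrees to the right of the
spine and the trees of $\eta$ lie in the window, so they belong to arcs as well.
In particular, $\eta$ is spelled by a chain from some $j\ge h$ to $m$.

By (T), the node $(Y,i,j)$ is reachable as soon as $f\le i$. By Lemma 2a), it
fits. Thus $d\le2(h-i)$. Finally, $\eta$ has at most $b$ solid symbols, so
$h'\le i+1+b$. \QED

By induction over the phases, the parser accepts exactly the words of $L(G)$ and
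prints their rightmost derivations backwards. It reads every input symbol once
and buffers at most $2k$ symbols.

\section{The Implementation of the Parser}

The fixed tables hold the grammar, the automaton $M$, the occurrences of each
symbol, and for each nullable variable the production at the root of its
$\varepsilon$-tree. They have size $O(|G|)$. One more table holds the window
arcs, as a list of end positions for each variable and each position of the
window. It has size $O(|N|k^2)$.

For $|\Sigma|=1$, a window arc of a variable depends only on its length, provided
that it does not cover $\dashv$. One increasing list of lengths per variable then
suffices, and each call in Step 1 appends at most one new length to it. In this
case the table has size $O(|N|k)$.

\subsection{The cost of one phase}

Note that $b\le\min\{2k,n+1\}$ and $m\le n+2$.

\smallskip\noindent
\emph{Step 1} takes time $O(|G|b^2)$ by Lemma 3.

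\smallskip\noindent
\emph{Step 2.} Call a transition of $M$ \emph{silent} if its label is
$\varepsilon$ or a nullable variable. The set $L_0$ consists of the start state.
We get $L_i$ from $L_{i-1}$ in time $O(|G|)$ by following the transitions on
$w_i$ and then closing under silent transitions. Since $L_i$ depends only on
$w_1\ldots w_i$, it is kept on the stack with $w_i$. Each stack symbol created in
the previous phase covers one of the last $k+1$ shifted terminals. So only
$O(k)$ sets are new.

The set $R_m$ contains all states. For $j<m$, we first put $s$ into $R_j$ if
there are a transition $s\stackrel{Z}{\longrightarrow}s'$ and a window arc
$(Z,j,j')$ with $s'\in R_{j'}$. Then we close backwards under silent transitions.
With each state we record the transition and the arc, if any, which caused its
insertion. All sets $R_j$ together take time $O(|G|b^2)$ and space $O(|G|b)$.

\smallskip\noindent
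\emph{Step 3.} We test whether $(Y,i,j)$ fits while scanning the occurrences of
$Y$. By Lemma 3, all calls together take time $O(|G|bd)$, where $d\le2h$ is the
final value.

\smallskip\noindent
\emph{Step 4.} The current path of the search gives the spine of $Y$ and the arcs
hanging off it. The records of Step 2 give the chain from $j$ to $m$. We unfold
each window arc $(A,e,e')$ among these by running $\Climb(e,e+1)$ again, until it
reaches $(A,e,e')$. The window arcs on the resulting path are unfolded
recursively. Each symbol of the window starts at most one call, so this takes
time $O(|G|b^2)$.

The solid nodes of the unfolded trees lie over nested or disjoint intervals of
the window, hence over fewer than $2b$ different intervals. By (U), nodes over
the same interval carry different symbols. So these trees occupy space $O(|G|b)$,
as long as the loops stay folded.

We now carry out the traversal. At a solid inner node, we pop as many symbols as
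the node has solid children and push its variable. At a loop, we print the
$\varepsilon$-tree from the fixed table, by a recursion of depth at most $|N|$.
The time for this is proportional to the number of productions printed.

\smallskip
Thus the working space is $O(|G|n)$. Apart from printing, a phase takes time
\begin{equation}\label{cost}
O\bigl(k|G|(b+d)\bigr).
\end{equation}

\subsection{The cost of all phases}

The last phase, whether it accepts or rejects, takes time $O(k|G|n)$ by
(\ref{cost}). Suppose that $t\ge1$ phases precede it. They have
$p=0,k,\ldots,(t-1)k$ and $b=2k$, and $(t+1)k\le n$. By (I), some sentence $z$
begins with $a_0\ldots a_{(t+1)k}$. Let $h_r$ be the number of solid stack
symbols in the run of $z$ directly after the shift of $a_{rk}$. By Lemma 4b), the
final values of $d$ in these $t$ phases add up to at most
$$2\sum_{r=0}^{t-1}(h_r-h_{r+2}+2k+1)\ \le\ 2(h_0+h_1)+2t(2k+1)\ =\ O(n),$$
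since $h_0=1$ and $h_1\le k+1$. The values of $b$ also add up to $O(n)$. Printing
takes time $O(ld(input))$, where for a rejected input we let $ld(input)$ denote
the length of the output before the rejection. This completes the proof of our
result.

\begin{theo}
Every $LR(k)$-grammar $G=(V,\Sigma,P,S)$, $k\ge1$, has a deterministic one pass
parser which prints the rightmost derivation of its input backwards and satisfies
the following bounds.
\begin{enumerate}
\item Its size is $O(|G|+|N|k^2)$, and $O(|G|+|N|k)$ if $|\Sigma|=1$.
\item Its working space on inputs of length $n$ is $O(|G|n)$.
\item Its running time is $O(ld(input)+k|G|n)$.
\end{enumerate}
The hidden constants do not depend on $G$ or $k$.
\end{theo}

We have $\#LA\ge1$, and $k\le|\Sigma|^k$ for $|\Sigma|\ge2$. Hence the size is
$$O\bigl(|G|+\min\{\#LA\,|N|k^2,\ |\Sigma|^k|N|k\}\bigr).$$
It is also $O(|G|+\#LA\,|N|2^kk\log k)$, and it is $O(|G|)$ for $k=1$. So
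Theorem~1 contains Theorems 2, 3 and 4 of \cite{Bl}.

\section{Conclusion}

A single depth-first search gives extended $LR(k)$-parsers whose size does not
depend on the number of lookaheads. Besides this, they differ from the parsers of
\cite{Bl} in two respects. First, they read up to $2k$ rather than $k$ symbols
beyond the last shift. Second, the table of window arcs is refilled in every
phase rather than precomputed.

We have counted this table in the size of the parser. For $n\ge k^2$, it also
fits into the working space $O(|G|n)$, which leaves a parser of size $O(|G|)$. If
a word holds $k$ bits, as the tables of \cite[Theorem 3]{Bl} require, then it
fits into the working space for every $n$. One stores its $O(|N|b)$ lists as bit
vectors and finds the next set bit with a fixed table of $2^k$ entries.

\begin{thebibliography}{9}
\bibitem{AhUl} A.~V. Aho, J.~D. Ullman, \emph{The Theory of Parsing, Translation,
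and Compiling, Vol.~I: Parsing}, Prentice-Hall, 1972.

\bibitem{Bl} N. Blum, On $LR(k)$-parsers of polynomial size, arXiv:1511.05770.
Extended abstract in \emph{ICALP 2010}, Part II, LNCS 6199, 163--174.

\bibitem{Ea} J. Earley, An efficient context-free parsing algorithm,
\emph{Communications of the ACM} 13 (1970), 94--102.

\bibitem{Kn} D.~E. Knuth, On the translation of languages from left to right,
\emph{Information and Control} 8 (1965), 607--639.

\bibitem{Ko} R.~E. Korf, Depth-first iterative-deepening: an optimal admissible
tree search, \emph{Artificial Intelligence} 27 (1985), 97--109.

\bibitem{Leo} J.~M.~I.~M. Leo, A general context-free parsing algorithm running
in linear time on every $LR(k)$ grammar without using lookahead,
\emph{Theoretical Computer Science} 82 (1991), 165--176.

\bibitem{SaSt} G. Satta, O. Stock, Head-driven bidirectional parsing: a tabular
method, \emph{International Workshop on Parsing Technologies}, 1989.

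\bibitem{Uk} E. Ukkonen, Lower bounds on the size of deterministic parsers,
\emph{Journal of Computer and System Sciences} 26 (1983), 153--170.
\end{thebibliography}

\end{document}
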